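\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Q}{\mathbf{Q}}
\DeclareMathOperator{\diam}{diam}

\title[Recurrence and sensitivity along sums with bounded gaps]
{On multiple recurrence and sensitivity along sums with bounded gaps}
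\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 37B20, 37A44, 05D10}
\keywords{Multiple recurrence, IP-set, sums with gaps, sensitivity,
equicontinuity, nilsystem}

\begin{document}

\begin{abstract}
A set of integers is an $\SG_d$-set if, for some infinite sequence, it contains
all finite sums whose consecutive indices differ by at most $d$. We show that the
IP multiple recurrence theorems remain true under this restriction. For $d$
commuting IP-systems, the topological theorem of Furstenberg and Weiss holds with
gaps at most $d$, which is optimal, and the IP Szemer\'edi theorem of Furstenberg
and Katznelson holds with gaps at most $d+1$. In particular, every set of
positive upper Banach density contains a $k$-term arithmetic progression with
common difference in any prescribed $\SG_k$-set.

We also obtain the corresponding Auslander--Yorke dichotomy. A minimal system is
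pairwise $\SG_d^*$-equicontinuous if and only if it is an inverse limit of
$(d+1)$-step nilsystems. Every minimal system is either pairwise
$\SG_d$-sensitive or almost pairwise $\SG_d^*$-equicontinuous, and its maps to
the maximal factors of orders $d$ and $d+1$ determine which case occurs.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{dynamical system} $(X,T)$ consists of a compact metric
space $(X,\rho)$ and a homeomorphism $T$ of $X$. Time runs over $\bbz$, and
``opene'' means open and non-empty.

Auslander and Yorke \cite{AY80} proved that a minimal system which is not
equicontinuous is sensitive. Finer dichotomies arise when one prescribes the size
of the set of times at which two orbits are apart. Let $\F$ be a family of
subsets of $\bbz$ closed under supersets, and let $\F^*$ consist of the sets
meeting every member of $\F$. The system $(X,T)$ is \emph{pairwise
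$\F$-sensitive} if there is $\delta>0$ such that every opene set contains points
$y,z$ with
\[
\{n\in\bbz\colon \rho(T^ny,T^nz)>\delta\}\in\F .
\]
A point is \emph{pairwise $\F^*$-equicontinuous} if for every $\eps>0$ it has a
neighborhood $U$ such that $\{n\colon \rho(T^ny,T^nz)<\eps\}\in\F^*$ for all
$y,z\in U$. The system is \emph{pairwise $\F^*$-equicontinuous} if all points
have this property, and \emph{almost} so if a residual set of points has it.

Ye and Yu \cite{YY18} showed that a minimal system fails to be pairwise
IP-sensitive exactly when it is an almost one-to-one extension of a distal
system. Li and Yang showed that, among minimal systems, pairwise
IP$^*$-equicontinuity characterizes distality \cite{LY22}, and that the analogous
notion for finite IP-sets characterizes inverse limits of nilsystems
\cite{LY23}. Ye and Yu also asked for families related to nilsystems of a fixed
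step $d$. For the family of sets of $d$-recurrence they found a necessary
condition for sensitivity, and showed that it is not sufficient.

An analogue of IP-sets for a fixed step was introduced by Host and Kra
\cite{HK11}. Let $\calS_d$ be the collection of non-empty finite sets
$\alpha\subset\bbn$ whose consecutive elements differ by at most $d$. For a
sequence $P=(p_i)_{i\in\bbn}$ in an abelian group put
\[
p_\alpha=\sum_{i\in\alpha}p_i,\qquad \SG_d(P)=\{p_\alpha\colon\alpha\in\calS_d\}.
\]
An \emph{$\SG_d$-set} is a subset of $\bbz$ containing some $\SG_d(P)$. Host and
Kra asked whether such a set meets every Nil$_d$-Bohr$_0$ set, that is, every set
of return times of a point to one of its neighborhoods in a $d$-step nilsystem.
Konieczny \cite{K17} proved this for $\SG_{4d}$-sets, and Cao and Zhao
\cite{CZ26} recently answered the question affirmatively.

Those results concern nilsystems, whereas IP-sets give multiple recurrence in
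all systems, by the theorems of Furstenberg and Weiss \cite{FW78} and of
Furstenberg and Katznelson \cite{FK85}. The latter property is strictly stronger.
Huang, Shao and Ye \cite{HSY16} proved that every set of $d$-topological
recurrence meets every Nil$_d$-Bohr$_0$ set, and Alweiss \cite{A25} disproved the
converse. The finite forms of the IP theorems do bound the gaps of the index set,
but the bound depends on the number of colors or on the density.

We show that the gaps can be bounded in terms of the length of the configuration
alone. Let $T_1,\dots,T_d$ be commuting invertible maps and let $P$ be any
sequence of integers. If the maps are homeomorphisms generating a minimal action
and $U$ is opene, then
\[
U\cap T_1^{-n}U\cap\dots\cap T_d^{-n}U\neq\emptyset
\quad\text{for some }n\in\SG_d(P)
\]
(see Theorem~\ref{thm:top}). The gap $d$ is optimal, and by \cite{HSY16} this
contains the theorem of Cao and Zhao. If the maps preserve a probability measure
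$\mu$ and $\mu(A)\geq\delta>0$, then
\[
\mu(A\cap T_1^{-n}A\cap\dots\cap T_d^{-n}A)>c(d,\delta)>0
\quad\text{for some }n\in\SG_{d+1}(P)
\]
(see Theorem~\ref{thm:meas}). Both results hold for arbitrary commuting
IP-systems. In the second one the gap is within one of the best possible; we do
not know whether $d$ suffices (see Question~\ref{ques:sharp}).

We then determine the systems that correspond to $\SG_d$-sets. The relevant step
turns out to be $d+1$ rather than $d$: a minimal system is pairwise
$\SG_d^*$-equicontinuous if and only if it is an inverse limit of $(d+1)$-step
nilsystems (see Theorem~\ref{thm:nil}). We also prove a dichotomy for all minimal
systems, with a necessary and sufficient condition for sensitivity (see
Theorem~\ref{thm:dichotomy}). The same condition applies to sets of
$d$-recurrence, the family considered by Ye and Yu.

The proofs draw on several earlier ideas. The topological theorem combines the
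semigroup proof of van der Waerden's theorem \cite{BFHK89} with the familiar fact
that a commutator in a product of groups is trivial in every coordinate where one
of its entries is trivial. Ultrafilters and the Ellis group are also used in
\cite{CZ26}, and we claim no novelty for splitting the indices into residue
classes (compare \cite{K17}). The measurable theorem uses the density
Hales--Jewett theorem and two tools from communication complexity: the
Cauchy--Schwarz method of Babai, Nisan and Szegedy \cite{BNS92}, and pointer
jumping on trees as in Viola and Wigderson \cite{VW09}. The shift from $d$ to
$d+1$ is related to the observation of Green and Tao \cite{GT12} that comparing
two orbits in a nilmanifold lowers the step.

Section~2 collects the results that we quote. Section~3 is devoted to multiple
recurrence, and Section~4 to sensitivity and equicontinuity.

\section{Preliminaries}

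We write $\bbn=\{1,2,\dots\}$ and $N(x,U)=\{n\in\bbz\colon T^nx\in U\}$. An
\emph{IP-set} is a set containing $p_\alpha$ for all non-empty finite
$\alpha\subset\bbn$, for some sequence $(p_i)$ in $\bbn$. It is an $\SG_d$-set
for every $d$.

Following \cite{HSY16}, we call $S\subset\bbz$ a \emph{set of $d$-topological
recurrence} if for every minimal system and every opene $U$ there is $n\in S$
with $\bigcap_{j=0}^dT^{-jn}U\neq\emptyset$. It is a \emph{set of $d$-recurrence}
if for every invertible probability preserving system and every $A$ of positive
measure there is $n\in S$ with $\mu(\bigcap_{j=0}^dT^{-jn}A)>0$. These two
families are denoted by $\F_{\Bir_d}$ and $\F_{\Poi_d}$, and the family of
$\SG_d$-sets by $\F_{\SG_d}$.

For a system $(X,T)$ let $\Q^{[k]}(X)$ be the closure of
\[
\bigl\{(T^{\mathbf n\cdot\omega}x)_{\omega\in\{0,1\}^k}\colon
x\in X,\ \mathbf n\in\bbz^k\bigr\},
\]
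with the coordinate $\omega=0$ written first. For a minimal system, the
\emph{regionally proximal relation of order $k$} can be defined by
\[
\RP^{[k]}(X)=\{(x,y)\colon (x,y,y,\dots,y)\in\Q^{[k+1]}(X)\},
\]
see \cite{SY12}. We write $\RP^{[k]}[x]$ for the set of points related to $x$. A
minimal system has \emph{order $k$} if it is an inverse limit of $k$-step
nilsystems. Such a system is distal.

\begin{thm}[{\cite[Theorem 1.2]{HKM10}, \cite[Section 3]{SY12}}]\label{thm:RP}
Let $(X,T)$ be minimal and $k\in\bbn$.
\begin{enumerate}
\item $\RP^{[k]}(X)$ is a closed invariant equivalence relation containing
$\RP^{[k+1]}(X)$. A factor map $X\to Y$ sends $\RP^{[k]}(X)$ onto $\RP^{[k]}(Y)$.
\item $X$ has order $k$ if and only if $\RP^{[k]}(X)$ is the diagonal. In this
case two points of $\Q^{[k+1]}(X)$ cannot differ in exactly one coordinate.
\item The quotient map $\pi_k\colon X\to X_k=X/\RP^{[k]}(X)$ gives the maximal
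factor of order $k$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorems E and F]{HSY16}}]\label{thm:HSY}
Let $(X,T)$ be minimal and $d\in\bbn$.
\begin{enumerate}
\item If $(x,y)\in\RP^{[d]}(X)$ and $U$ is a neighborhood of $y$, then $N(x,U)$
belongs to $\F_{\SG_d}$, $\F_{\Bir_d}$ and $\F_{\Poi_d}$.
\item If $\RP^{[d]}[x]=\{x\}$ and $U$ is a neighborhood of $x$, then $N(x,U)$
belongs to $\F_{\Bir_d}^*$ and $\F_{\Poi_d}^*$.
\end{enumerate}
\end{thm}

A factor map $\pi\colon X\to Y$ between minimal systems is \emph{almost
one-to-one} if $\pi^{-1}(\pi x)=\{x\}$ for a residual set of $x\in X$. Every
factor map between minimal systems is semi-open, that is, the image of an opene
set has non-empty interior. Products of distal systems are distal, and orbit
closures in a distal system are minimal (see \cite{A88}). We denote the maximal
distal factor of $X$ by $X_D$.

\begin{thm}[{\cite[Theorem C]{YY18}, \cite[Corollary 3.14]{LY22}}]\label{thm:IP}
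Let $(X,T)$ be minimal.
\begin{enumerate}
\item If $X$ is not pairwise IP-sensitive, then $X\to X_D$ is almost one-to-one.
\item If $X$ is pairwise IP$^*$-equicontinuous, then it is distal.
\end{enumerate}
\end{thm}

We use the following facts from \cite[Chapters 1, 2 and 4]{HS12}. For a discrete
monoid $M$, the space $\beta M$ of ultrafilters is a compact semigroup in which
$x\mapsto xy$ is continuous for every $y\in\beta M$, and $y\mapsto xy$ is
continuous for every $x\in M$. An idempotent $e$ of a semigroup $S$ is
\emph{minimal} if it is the only idempotent in $eSe$. A compact right topological
semigroup $S$ has minimal idempotents, and $eSe$ is a group for each of them.

Fix a non-principal ultrafilter $\mathcal U$ on $\bbn$. For a map $F$ from
$\bbn^\ell$ to a compact Hausdorff space, write
\[
\lim_{\mathbf t}F(\mathbf t)=\lim_{t_1\to\mathcal U}\cdots
\lim_{t_\ell\to\mathcal U}F(t_1,\dots,t_\ell).
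\]
This operation commutes with continuous maps, and variables on which $F$ does not
depend may be omitted. The limit lies in the closure of the set of values taken
at strictly increasing tuples.

A \emph{combinatorial line} in $\{0,\dots,d\}^N$ consists of $d+1$ words that
agree outside a non-empty \emph{wildcard set} $J\subset\{1,\dots,N\}$ and are
constantly $0,1,\dots,d$, respectively, on $J$.

\begin{thm}[Density Hales--Jewett theorem \cite{FK91}]\label{thm:DHJ}
For $d\in\bbn$ and $\delta>0$ there is $N$ such that every subset of
$\{0,\dots,d\}^N$ of density at least $\delta$ contains a combinatorial line.
\end{thm}

Finally, let $y=(y_1,\dots,y_d)$ have independent coordinates, each taking
finitely many values, and let $y'$ be an independent copy of $y$. For
$\omega\in\{0,1\}^d$ let $y^\omega$ have $r$-th coordinate $y_r$ if $\omega_r=0$
and $y'_r$ if $\omega_r=1$. Suppose that $\Phi$ is real-valued and that $F_r$
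takes values in $[0,1]$ and does not depend on $y_r$. One application of the
Cauchy--Schwarz inequality for each coordinate gives the standard estimate
\begin{equation}\label{eq:CS}
\Bigl|\E\,\Phi(y)\prod_{r=1}^dF_r(y)\Bigr|^{2^d}
\leq \E\prod_{\omega\in\{0,1\}^d}\Phi(y^\omega).
\end{equation}

\section{Multiple recurrence along sums with bounded gaps}

In this section $d\in\bbn$, $\Gamma$ is an abelian group, and
$\gamma^{(1)},\dots,\gamma^{(d)}$ are sequences in $\Gamma$. We let
$\gamma^{(0)}$ be the zero sequence. The statements in the introduction
correspond to $\Gamma=\bbz^d$ and $\gamma^{(j)}_i=p_ie_j$, where $e_1,\dots,e_d$
is the standard basis.

\subsection{Coding sums by words}

Fix $m\in\bbn$ and divide the indices into $m$ \emph{tracks}
$\{mi+r\colon i\in\bbn\}$, $0\leq r<m$. We use letters $a_r$ and $b_r$ for
opening and closing the track $r$.

A \emph{state} is a subset of $\{0,\dots,m-1\}$. The letter $a_r$ can be applied
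to a state not containing $r$, and adds $r$ to it. The letter $b_r$ can be
applied to a state containing $r$, and removes $r$. Words are read from left to
right. An \emph{excursion} is a non-empty word leading from $\emptyset$ to
$\emptyset$ with all intermediate states non-empty. A \emph{loop} is a word,
possibly empty, leading from $\{0\}$ to $\{0\}$ through non-empty states.

A concatenation of loops is a loop, and $a_0wb_0$ is an excursion whenever $w$ is
a loop. For $I\subset\{1,\dots,m-1\}$, let $a_I$ and $b_I$ be the products of the
letters $a_r$ and $b_r$, respectively, over $r\in I$ in decreasing order. The
word $b_0a_0$ is not a loop, but
\begin{equation}\label{eq:loops}
a_Ib_I\ \text{ and }\ a_I\,b_0a_0\,b_I\ \text{ are loops whenever }
I\neq\emptyset .
\end{equation}
In both recurrence theorems the main step is to remove the word $b_0a_0$ with
the help of these loops.

To every letter and every $j\in\{0,\dots,d\}$ we attach a sequence in $\Gamma$:
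\[
b_r^{(j)}(t)=\sum_{1\leq i<t}\gamma^{(j)}_{mi+r},\qquad
a_r^{(j)}(t)=-b_r^{(j)}(t)\qquad(t\in\bbn).
\]
For any word $w=x_1\cdots x_\ell$ and $\mathbf t\in\bbn^\ell$ put
$w^{(j)}(\mathbf t)=\sum_{k=1}^\ell x_k^{(j)}(t_k)$.

\begin{lem}\label{lem:code}
If $w$ is an excursion of length $\ell$ and $t_1<\dots<t_\ell$, then there is
$\alpha\in\calS_m$ such that $w^{(j)}(\mathbf t)=\gamma^{(j)}_\alpha$ for all
$0\leq j\leq d$.
\end{lem}

\begin{proof}
For $t_k\leq i<t_{k+1}$ let $I_i$ be the state after the first $k$ letters of
$w$. Put
\[
\alpha=\{mi+r\colon t_1\leq i<t_\ell,\ r\in I_i\}.
\]
On each track the letters $a_r$ and $b_r$ alternate, so telescoping gives
$w^{(j)}(\mathbf t)=\gamma^{(j)}_\alpha$.

Let $n=mi+r\in\alpha$. If $i=t_\ell-1$, then $I_i$ is a singleton and
$n=\max\alpha$. Otherwise $I_i$ and $I_{i+1}$ are non-empty and one contains the
other, so they share an element $r'$. Both $mi+r'$ and $m(i+1)+r'$ belong to
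$\alpha$, and one of them lies in $(n,n+m]$. Hence $\alpha\in\calS_m$.
\end{proof}

\subsection{Topological multiple recurrence}

In this subsection $m=d$. We begin with a coloring statement for monoids.

Let $M$ be a monoid, index the coordinates of $M^{d+1}$ by $0,\dots,d$, and let
$\Delta$ be the diagonal of $M^{d+1}$. Suppose that every letter $x$ is assigned
an element $\hat x\in M^{d+1}$. For a word $w=x_1\cdots x_\ell$ put
\[
[w]=\Delta\hat x_1\Delta\hat x_2\cdots\Delta\hat x_\ell\Delta\subset M^{d+1},
\]
with $[w]=\Delta$ for the empty word. Then $[w][w']=[ww']$.

\begin{prop}\label{prop:monoid}
Assume that there is $g\in M$ such that
\[
(\hat a_0)_0=(\hat b_0)_d=1\quad\text{and}\quad(\hat a_0)_d=(\hat b_0)_0=g.
\]
Then for every finite coloring of $M$ there is an excursion $w$ such that $[w]$
contains a tuple whose coordinates all have the same color.
\end{prop}

\begin{proof}
We work in $(\beta M)^{d+1}$. By the continuity properties of multiplication,
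\begin{equation}\label{eq:closure}
\overline{E}\;\overline{E'}\subset\overline{EE'}\qquad
\text{for all }E,E'\subset M^{d+1}.
\end{equation}
Let $\Sigma$ be the union of the sets $[w]$ over all loops $w$. It is a semigroup
containing $\Delta$. Thus $\overline\Sigma$ is a compact right topological
semigroup containing $\overline\Delta$, which is the diagonal of
$(\beta M)^{d+1}$.

Choose a minimal idempotent $p\in\beta M$. Let $G$ be the group $p(\beta M)p$,
let $\Delta_G$ be the diagonal of $G^{d+1}$, and put $e=(p,\dots,p)$. The
semigroup $H=e\overline\Sigma e$ lies in the group $G^{d+1}$, so $e$ is its only
idempotent. Hence $e$ is a minimal idempotent of $\overline\Sigma$, and $H$ is a
subgroup of $G^{d+1}$ contained in $\overline\Sigma$.

For a letter $x$ put $\tilde x=e\hat xe\in G^{d+1}$. By \eqref{eq:closure},
\begin{equation}\label{eq:inH}
\Delta_G\tilde x_1\Delta_G\cdots\tilde x_\ell\Delta_G\subset H
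\qquad\text{for every loop }x_1\cdots x_\ell .
\end{equation}
Let $q=pgp$, let $\mathbf q=(q,\dots,q)\in\Delta_G$, and define
\[
z=\tilde b_0\,\mathbf q^{-1}\,\tilde a_0 .
\]
By the assumption, the coordinates $0$ and $d$ of $z$ equal the identity $p$ of
$G$.

We claim that $z\in H$. For $1\leq r\leq d-1$ choose
$c_r\in\tilde a_r\Delta_G$ whose $r$-th coordinate is $p$. For
$I\subset\{1,\dots,d-1\}$ let $c_I$ and $\tilde b_I$ be the products of the
$c_r$ and of the $\tilde b_r$ over $r\in I$ in decreasing order, with
$c_\emptyset=e$. By \eqref{eq:loops} and \eqref{eq:inH},
\begin{equation}\label{eq:conj}
c_Izc_I^{-1}=(c_Iz\tilde b_I)(c_I\tilde b_I)^{-1}\in H
\qquad\text{for }I\neq\emptyset .
\end{equation}
Define $z^{(0)}=z$ and
\[
z^{(r)}=c_r\,z^{(r-1)}\,c_r^{-1}\,\bigl(z^{(r-1)}\bigr)^{-1}
\qquad(1\leq r\leq d-1).
\]
Two facts follow by induction on $r$. First, the coordinates $0,1,\dots,r$ and
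$d$ of $z^{(r)}$ equal $p$. Second, $z^{(r)}$ is a product of elements
$(c_Izc_I^{-1})^{\pm1}$ in which every $I\subset\{1,\dots,r\}$ occurs exactly
once. For $r=d-1$ this product equals $e$. By \eqref{eq:conj}, all its factors
with $I\neq\emptyset$ lie in $H$. Therefore so does the remaining factor
$z^{\pm1}$, which proves the claim.

Now $z^{-1}\in\overline\Sigma$, and \eqref{eq:closure} yields
\[
\mathbf q=\tilde a_0\,z^{-1}\,\tilde b_0\in\overline{[a_0]\,\Sigma\,[b_0]} .
\]
Let $K$ be the color class belonging to the ultrafilter $q$. The set
$(\overline K)^{d+1}$ is an open neighborhood of $\mathbf q$. Hence $K^{d+1}$
meets $[a_0wb_0]$ for some loop $w$, and $a_0wb_0$ is the required excursion.
\end{proof}

\begin{thm}\label{thm:top}
Let $\gamma^{(1)},\dots,\gamma^{(d)}$ be sequences in an abelian group $\Gamma$.
\begin{enumerate}
\item For every finite coloring of $\Gamma$ there are $h\in\Gamma$ and
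$\alpha\in\calS_d$ such that
$h,\,h+\gamma^{(1)}_\alpha,\dots,h+\gamma^{(d)}_\alpha$ have the same color.
\item If $(T^g)_{g\in\Gamma}$ is a minimal action by homeomorphisms of a compact
metric space $X$ and $U\subset X$ is opene, then there is $\alpha\in\calS_d$ with
\[
U\cap T^{-\gamma^{(1)}_\alpha}U\cap\dots\cap T^{-\gamma^{(d)}_\alpha}U
\neq\emptyset .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\chi$ be the coloring. Let $M$ be the free monoid on the set of non-zero
sequences $\bbn\to\Gamma$, and identify the zero sequence with the identity of
$M$. Color $M$ by
\[
\hat\chi(g_1\cdots g_n)=\lim_{\mathbf t}\chi\bigl(g_1(t_1)+\dots+g_n(t_n)\bigr),
\qquad \hat\chi(1)=\chi(0).
\]
The formula remains valid when some $g_k$ are zero, because the corresponding
variables may be omitted. Set
\[
\hat a_r=\bigl(a_r^{(j)}\bigr)_{j=0}^d,\qquad
\hat b_r=\bigl(b_r^{(j)}-b_r^{(d)}\bigr)_{j=0}^d ,
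\]
where each coordinate is a single sequence. Since $\gamma^{(0)}=0$, the
assumption of Proposition~\ref{prop:monoid} holds with $g=a_0^{(d)}$.

We obtain an excursion $w$ and a monochromatic tuple in $[w]$. Write this tuple
as a product of factors $(g_k^{(0)},\dots,g_k^{(d)})$, $1\leq k\leq n$, each of
which is either a diagonal tuple of sequences or the tuple $\hat x$ of a letter
$x$ of $w$. There are finitely many colors, so the limit defining the $d+1$
colors is attained at some strictly increasing $\mathbf t$. Thus the elements
$\sum_kg_k^{(j)}(t_k)$, $0\leq j\leq d$, have the same color. They are of the
form $h+w^{(j)}(\mathbf t')$, where $h$ does not depend on $j$ and $\mathbf t'$
is the subtuple of $\mathbf t$ belonging to the letters of $w$. Now apply
Lemma~\ref{lem:code}.

(2) Fix $x\in X$ and a finite set $E\subset\Gamma$ with
$X=\bigcup_{f\in E}T^{-f}U$. Color $g\in\Gamma$ by an element $f\in E$ with
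$T^{g+f}x\in U$. Take $h$ and $\alpha$ from (1), and let $f$ be the common color.
Then $T^{h+f}x$ lies in the intersection.
\end{proof}

\begin{cor}\label{cor:Bir}
Every $\SG_d$-set is a set of $d$-topological recurrence.
\end{cor}

\begin{rem}\label{rem:optimal}
For $d\geq2$ the gap $d$ cannot be lowered, even for the powers of one map. Take
a minimal $d$-step nilsystem which does not have order $d-1$, and a pair
$(x,y)\in\RP^{[d-1]}$ with $x\neq y$. Let $U$ and $V$ be disjoint neighborhoods
of $x$ and $y$. By Theorem~\ref{thm:HSY}, the set $N(x,V)$ is an
$\SG_{d-1}$-set, and it is disjoint from $N(x,U)\in\F_{\Bir_d}^*\cap
\F_{\Poi_d}^*$. So it is neither a set of $d$-topological recurrence nor a set of
$d$-recurrence.
\end{rem}

\subsection{Measurable multiple recurrence}

In this subsection $m=d+1$, so the tracks are $0,\dots,d$. Let
$(T^g)_{g\in\Gamma}$ be a measure preserving action on a probability space
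$(X,\mu)$, and let $A$ be a measurable set. For every word $w$ define
\[
C(w)=\lim_{\mathbf t}\,\mu\Bigl(\bigcap_{j=0}^dT^{-w^{(j)}(\mathbf t)}A\Bigr).
\]
Our aim is to find an excursion $w$ for which $C(w)$ is bounded away from zero.
The density Hales--Jewett theorem provides a concatenation of boundedly many
excursions with this property.

\begin{lem}\label{lem:many}
For every $\delta>0$ there are $N\in\bbn$ and $c>0$, depending only on $d$ and
$\delta$, with the following property. Suppose that $\mu(A)\geq\delta$ and that
$h_1,\dots,h_N$ are independent identically distributed random words taking
finitely many values. Then $\E\,C(h_1\cdots h_n)\geq3c$ for some
$1\leq n\leq N$.
\end{lem}

\begin{proof}
Take $N$ from Theorem~\ref{thm:DHJ} for the density $\delta/2$, and put
$c=\delta/(6(d+2)^N)$.

Let $g_i^{(j)}\in\Gamma$ be arbitrary, where $1\leq i\leq N$ and $0\leq j\leq d$.
For $\sigma\in\{0,\dots,d\}^N$ put $A_\sigma=T^{-\sum_ig_i^{(\sigma_i)}}A$. Every
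$A_\sigma$ has measure at least $\delta$. Therefore the points lying in a
proportion at least $\delta/2$ of these sets form a set of measure at least
$\delta/2$. Each such point lies in all the sets $A_\sigma$ along some
combinatorial line. Write $J(\Lambda)$ for the wildcard set of a line $\Lambda$.
By the invariance of $\mu$,
\[
\sum_{\Lambda}\mu\Bigl(\bigcap_{j=0}^d
T^{-\sum_{i\in J(\Lambda)}g_i^{(j)}}A\Bigr)\geq\frac\delta2 .
\]

Apply this with $g_i^{(j)}=h_i^{(j)}(\mathbf t_i)$ and take the limit over
$\mathbf t=(\mathbf t_1,\dots,\mathbf t_N)$. We get
$\sum_\Lambda C(h_{J(\Lambda)})\geq\delta/2$, where $h_J$ is the concatenation of
the words $h_i$, $i\in J$, in increasing order. There are fewer than $(d+2)^N$
lines, so $\E\,C(h_J)\geq3c$ for some non-empty $J$. Finally, $h_J$ has the same
distribution as $h_1\cdots h_{|J|}$.
\end{proof}

To join the excursions we use the following property of $C$. Let
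$Y=Y_0\times\dots\times Y_d$ be a product of finite sets. Denote by
$\mathcal K(Y)$ the closed convex hull of the functions $F_0F_1\cdots F_d$, where
$F_j\colon Y\to[0,1]$ does not depend on the coordinate $y_j$.

\begin{lem}\label{lem:cylinder}
Let $w$ be a word. For $y\in Y$ let $w_y$ be obtained from $w$ by deleting some
letters, where the set of deleted occurrences of $a_r$ and $b_r$ depends only on
$y_r$. Then the function $y\mapsto C(w_y)$ belongs to $\mathcal K(Y)$.
\end{lem}

\begin{proof}
Let $w=x_1\cdots x_\ell$ and fix $\mathbf t\in\bbn^\ell$. Let $g_r^{(j)}(y_r)$ be
the sum of $x_k^{(j)}(t_k)$ over the retained letters $x_k$ of the track $r$.
Translating by $\sum_rg_r^{(r)}(y_r)$, we obtain
\[
\mu\Bigl(\bigcap_{j=0}^dT^{-\sum_rg_r^{(j)}(y_r)}A\Bigr)
=\int\prod_{j=0}^d
1_A\Bigl(T^{\sum_{r\neq j}\left(g_r^{(j)}(y_r)-g_r^{(r)}(y_r)\right)}x\Bigr)
\,d\mu(x).
\]
The $j$-th factor of the integrand does not depend on $y_j$. So this function of
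$y$ lies in the compact convex set $\mathcal K(Y)$. Its limit over $\mathbf t$,
which is $y\mapsto C(w_y)$, lies there too.
\end{proof}

The next proposition shows that, between suitable random loops, the word $b_0a_0$
has almost no effect on $C$. The independence of the two loops is what allows us
to combine it with Lemma~\ref{lem:many}.

\begin{prop}\label{prop:join}
For every $\eta>0$ there are independent random loops $L$ and $R$, taking
finitely many values, such that for all words $w'$ and $w''$,
\[
\bigl|\E\,C(w'L\,b_0a_0\,Rw'')-\E\,C(w'LRw'')\bigr|\leq\eta .
\]
\end{prop}

\begin{proof}
Fix an integer $M$ with $2(2d/M)^{2^{-d}}\leq\eta$.

\emph{Step 1: the construction.} We grow a random ordered tree from a root of
depth $0$. Each vertex $v$ of depth less than $d$ draws two numbers $\lambda_v$
and $\kappa_v$ uniformly from $\{1,\dots,M\}$. It has $\lambda_v+1+\kappa_v$
children, and the child in position $\lambda_v+1$ is \emph{marked}. Each leaf
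$u$, that is, each vertex of depth $d$, draws a uniform bit $\xi_u\in\{0,1\}$.
All draws are independent.

For a leaf $u$ let $I(u)$ be the set of $r\in\{1,\dots,d\}$ for which the vertex
of depth $r$ on the path from the root to $u$ is not marked. Let $W$ be the
concatenation, over the leaves from left to right, of the words
\[
a_{I(u)}\,(b_0a_0)^{\xi_u}\,b_{I(u)} .
\]
Following the marks from the root gives a path $v_0,v_1,\dots,v_d$. Its end
$u_*=v_d$ is the only leaf with $I(u_*)=\emptyset$. Put $\xi=\xi_{u_*}$. Then
\[
W=L\,(b_0a_0)^{\xi}\,R,
\]
where $L$ and $R$ come from the leaves to the left and to the right of $u_*$. By
\eqref{eq:loops} they are loops.

We may generate the tree by first making the draws along the marked path, and
then growing independent subtrees at the unmarked children of
$v_0,\dots,v_{d-1}$. The word $L$ depends only on the numbers $\lambda_{v_i}$ and
the subtrees on the left. The word $R$ depends only on the numbers $\kappa_{v_i}$
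and the subtrees on the right. Hence $L$, $\xi$ and $R$ are independent, and it
suffices to show that
\begin{equation}\label{eq:goal}
\bigl|\E\,(-1)^\xi C(w'Ww'')\bigr|\leq(2d/M)^{2^{-d}} .
\end{equation}

\emph{Step 2: conditioning on the shape.} Let $\tau$ be the ordered tree without
its marks and bits. It determines the sums $\lambda_v+\kappa_v$, and all markings
compatible with it are equally likely. Conditionally on $\tau$, the bits and the
numbers $\lambda_v$ are therefore independent, and $\lambda_v$ is uniform among
the values allowed by the sum $\lambda_v+\kappa_v$.

Fix $\tau$. Let $y_0$ be the list of all bits. For $1\leq r\leq d$ let $y_r$ be
the list of the numbers $\lambda_v$ with $v$ of depth $r-1$. Write
$y=(y_1,\dots,y_d)$. The leaf $u_*=u_*(y)$ depends only on $y$, and we put
$\psi(y_0,y)=(-1)^{\xi_{u_*(y)}}$.

Consider the word that begins with $w'$, has
$a_d\cdots a_1b_0a_0b_d\cdots b_1$ for every leaf, and ends with $w''$. The word
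$w'Ww''$ is obtained from it by deleting letters, and the deletions on the track
$r$ depend only on $y_r$. By Lemma~\ref{lem:cylinder},
\[
\bigl|\E\bigl((-1)^\xi C(w'Ww'')\mid\tau\bigr)\bigr|
\leq\sup\bigl|\E(\psi F_0F_1\cdots F_d\mid\tau)\bigr|,
\]
where the supremum is over $[0,1]$-valued functions $F_j$ not depending on $y_j$.

\emph{Step 3: the estimate.} In this paragraph all expectations are conditional
on $\tau$. For fixed $y_0$ apply \eqref{eq:CS} to $\Phi=\psi F_0$, and then use
Jensen's inequality in $y_0$. Since $F_0$ does not depend on $y_0$, we get
\begin{align*}
\bigl|\E\,\psi F_0\cdots F_d\bigr|^{2^d}
&\leq\E_{y,y'}\Bigl(\prod_\omega F_0(y^\omega)\cdot
\E_{y_0}\prod_\omega\psi(y_0,y^\omega)\Bigr)\\
&\leq\E_{y,y'}\Bigl|\E_{y_0}\prod_\omega\psi(y_0,y^\omega)\Bigr| .
\end{align*}
If $u_*(y)\neq u_*(y^\omega)$ for every $\omega\neq0$, then the bit at $u_*(y)$
occurs exactly once in the product, and the inner expectation vanishes. Suppose
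instead that $u_*(y)=u_*(y^\omega)$ for some $\omega\neq0$, and choose $r$ with
$\omega_r=1$. The two marked paths coincide, so $\lambda'_v=\lambda_v$ at
$v=v_{r-1}$. Here $v_0,\dots,v_d$ is the marked path of $y$, and $\lambda'_v$ is
the entry of $y'$ at $v$. Thus
\[
\bigl|\E\,\psi F_0\cdots F_d\bigr|^{2^d}\leq\theta(\tau):=
\sum_{i=0}^{d-1}\mathbb P\bigl(\lambda'_{v_i}=\lambda_{v_i}\mid\tau\bigr).
\]

It remains to average over $\tau$. Unconditionally, the pair
$(\lambda_{v_i},\kappa_{v_i})$ is uniform in $\{1,\dots,M\}^2$. Let $n_s$ be the
number of such pairs with sum $s$. Given $\tau$ and $y$ with
$\lambda_{v_i}+\kappa_{v_i}=s$, the probability that
$\lambda'_{v_i}=\lambda_{v_i}$ is $1/n_s$. Consequently
\[
\E\,\theta(\tau)=d\sum_{s=2}^{2M}\frac{n_s}{M^2}\cdot\frac1{n_s}
\leq\frac{2d}{M}.
\]
By concavity, $\E\bigl(\theta(\tau)^{2^{-d}}\bigr)\leq(2d/M)^{2^{-d}}$, which
proves \eqref{eq:goal}.
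\end{proof}

We can now prove the IP Szemer\'edi theorem with bounded gaps.

\begin{thm}\label{thm:meas}
For every $d\in\bbn$ and $\delta>0$ there is $c=c(d,\delta)>0$ with the following
property. Let $(T^g)_{g\in\Gamma}$ be a measure preserving action of an abelian
group on a probability space $(X,\mu)$, let $\mu(A)\geq\delta$, and let
$\gamma^{(1)},\dots,\gamma^{(d)}$ be sequences in $\Gamma$. Then there is
$\alpha\in\calS_{d+1}$ such that
\[
\mu\bigl(A\cap T^{-\gamma^{(1)}_\alpha}A\cap\dots\cap
T^{-\gamma^{(d)}_\alpha}A\bigr)>c .
\]
\end{thm}

\begin{proof}
Take $N$ and $c$ from Lemma~\ref{lem:many}. Then take $L$ and $R$ from
Proposition~\ref{prop:join} with $\eta=c/N$. Let $L_1,\dots,L_N$ be copies of $L$
and $R_1,\dots,R_N$ copies of $R$, all independent. Put $h_i=a_0R_iL_ib_0$. By
Lemma~\ref{lem:many} there is $1\leq n\leq N$ with
$\E\,C(h_1\cdots h_n)\geq3c$. We have
\[
h_1\cdots h_n=a_0R_1\,(L_1b_0a_0R_2)\,(L_2b_0a_0R_3)\cdots
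(L_{n-1}b_0a_0R_n)\,L_nb_0 .
\]
Each pair $(L_i,R_{i+1})$ has the distribution of $(L,R)$ and is independent of
all the other loops. Conditioning on those other loops and using
Proposition~\ref{prop:join}, we delete the $n-1$ displayed words $b_0a_0$ one at
a time. This gives
\[
\E\,C(a_0R_1L_1R_2L_2\cdots R_nL_nb_0)\geq3c-(n-1)\eta\geq2c .
\]
Every value of the random word on the left is an excursion. Hence $C(w)\geq2c$
for some excursion $w$. By the definition of $C$ there is a strictly increasing
$\mathbf t$ with $\mu\bigl(\bigcap_jT^{-w^{(j)}(\mathbf t)}A\bigr)>c$.
Lemma~\ref{lem:code} with $m=d+1$ completes the proof.
\end{proof}

In particular $\F_{\SG_{d+1}}\subset\F_{\Poi_d}$. Theorem~\ref{thm:top}(1),
Theorem~\ref{thm:meas} and Furstenberg's correspondence principle \cite{F81} give
the following consequence.

\begin{cor}
Let $P$ be a sequence of positive integers and $k\geq2$.
\begin{enumerate}
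\item Every finite coloring of $\bbz$ has a monochromatic $k$-term arithmetic
progression with common difference in $\SG_{k-1}(P)$.
\item Every subset of $\bbz$ of positive upper Banach density contains a $k$-term
arithmetic progression with common difference in $\SG_k(P)$.
\end{enumerate}
\end{cor}

By Remark~\ref{rem:optimal}, the least gap for which Theorem~\ref{thm:meas} holds
is $d$ or $d+1$. For $d=1$ it is $1$, by the proof of Poincar\'e's recurrence
theorem. We have not been able to decide the other cases.

\begin{ques}\label{ques:sharp}
For $d\geq2$, is every $\SG_d$-set a set of $d$-recurrence?
\end{ques}

\section{Pairwise \texorpdfstring{$\SG_d$}{SGd}-sensitivity}

In this section $d\in\bbn$, and $\F$ is any one of the families $\F_{\SG_d}$,
$\F_{\Bir_d}$ and $\F_{\Poi_d}$. We use only the following three properties,
which come from Theorem~\ref{thm:HSY}, Corollary~\ref{cor:Bir} and
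Theorem~\ref{thm:meas}. (For $\F_{\SG_d}$, the second also follows from
\cite{CZ26}.)
\begin{enumerate}
\item[(F1)] If $X$ is minimal and $(x,y)\in\RP^{[d]}(X)$, then $N(x,U)\in\F$ for
every neighborhood $U$ of $y$.
\item[(F2)] If $X$ is minimal and $U$ is an open set containing $\RP^{[d]}[x]$,
then $N(x,U)\in\F^*$.
\item[(F3)] Every IP-set belongs to $\F$.
\end{enumerate}
To see (F2), note that $U$ contains $\pi_d^{-1}(V)$ for some neighborhood $V$ of
$\pi_d(x)$, and apply Theorem~\ref{thm:HSY}(2) in $X_d$.

\subsection{Points of pairwise equicontinuity}

We first show that, in a system of order $d+1$, regional proximality of order $d$
cannot carry a close pair far from the diagonal.

\begin{lem}\label{lem:near}
Let $(Z,T)$ be a minimal system of order $d+1$. For every $\eps>0$ there is
$\eta>0$ with the following property. If $W$ is a minimal subsystem of
$Z\times Z$, $((y,z),(y',z'))\in\RP^{[d]}(W)$ and $\rho(y,z)<\eta$, then
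$\rho(y',z')<\eps$.
\end{lem}

\begin{proof}
We write a point of $\Q^{[d+2]}(Z)$ as two halves, according to the last entry of
$\omega$. For any $a,b\in Z$, the point $b$ is a limit of points $T^na$. Hence
\[
\bigl((T^{\mathbf n\cdot\omega}a)_\omega\,;\,
(T^{\mathbf n\cdot\omega}b)_\omega\bigr)\in\Q^{[d+2]}(Z)
\qquad\text{for all }\mathbf n\in\bbz^{d+1}.
\]
Since $((y',z'),(y,z),\dots,(y,z))\in\Q^{[d+1]}(W)$, it follows that
\[
(y',y,\dots,y\,;\,z',z,\dots,z)\in\Q^{[d+2]}(Z).
\]

If the lemma were false, compactness would give a point
$(a,x,\dots,x\,;\,b,x,\dots,x)$ of $\Q^{[d+2]}(Z)$ with $a\neq b$. Its first half
lies in $\Q^{[d+1]}(Z)$, so repeating that half gives
$(a,x,\dots,x\,;\,a,x,\dots,x)\in\Q^{[d+2]}(Z)$. These two points differ in
exactly one coordinate, contrary to Theorem~\ref{thm:RP}(2).
\end{proof}

\begin{prop}\label{prop:eq}
Let $(X,T)$ be minimal and $x\in X$. If $\pi_{d+1}$ is injective on
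$\RP^{[d]}[x]$, then $x$ is pairwise $\F^*$-equicontinuous.
\end{prop}

\begin{proof}
Write $\pi=\pi_{d+1}$, and let $\sigma\colon X_{d+1}\to X_d$ be the factor map
with $\sigma\pi=\pi_d$. Fix $\eps>0$. There are an open neighborhood $O$ of
$\pi_d(x)$ and $\eps'>0$ such that
\begin{equation}\label{eq:lift}
y,z\in\pi_d^{-1}(O)\ \text{ and }\ \rho(\pi y,\pi z)<\eps'
\quad\Longrightarrow\quad\rho(y,z)<\eps .
\end{equation}
Indeed, otherwise a limit would give two distinct points of
$\RP^{[d]}[x]=\pi_d^{-1}(\pi_dx)$ with the same image under $\pi$.

Take $\eta$ from Lemma~\ref{lem:near} for $X_{d+1}$ and $\eps'$. Choose a
neighborhood $U\subset\pi_d^{-1}(O)$ of $x$ with $\diam\pi(U)<\eta$. Let
$y,z\in U$ and $w=(\pi y,\pi z)$. The orbit closure $W$ of $w$ is minimal,
because $X_{d+1}$ is distal. Consider the open subset
\[
V=\{(a,b)\in W\colon \sigma a\in O,\ \sigma b\in O,\ \rho(a,b)<\eps'\}
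\]
of $W$. If $(w,(a,b))\in\RP^{[d]}(W)$, then $\sigma a=\pi_dy$ and
$\sigma b=\pi_dz$ by Theorem~\ref{thm:RP}, and $\rho(a,b)<\eps'$ by the choice of
$\eta$. So $V$ contains $\RP^{[d]}[w]$, and $N(w,V)\in\F^*$ by (F2). By
\eqref{eq:lift}, $\rho(T^ny,T^nz)<\eps$ for all $n\in N(w,V)$.
\end{proof}

\subsection{Characterization of systems of order \texorpdfstring{$d+1$}{d+1}}

For the converse we transfer regional proximality of order $d+1$ in $X$ to
regional proximality of order $d$ in the orbit closure of a generic pair.

\begin{prop}\label{prop:distal}
A minimal distal system which does not have order $d+1$ is pairwise
$\F$-sensitive.
\end{prop}

\begin{proof}
Let $(X,T)$ be such a system, and take a pair of distinct points in
$\RP^{[d+1]}(X)$. Its orbit closure lies in $\RP^{[d+1]}(X)$, misses the diagonal
and projects onto $X$. So there is $\delta>0$ such that for every $z\in X$ there
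is $z'\in\RP^{[d+1]}[z]$ with $\rho(z,z')>2\delta$.

Let $S=T\times T$. For $w\in X\times X$ let $Q_w$ be the closure of
\[
\bigl\{(S^{\mathbf n\cdot\omega}w)_{\omega\in\{0,1\}^{d+1}}\colon
\mathbf n\in\bbz^{d+1}\bigr\}.
\]
The set-valued map $w\mapsto Q_w$ is lower semicontinuous. By Fort's theorem
\cite{Fo51}, its points of continuity for the Hausdorff metric are dense. If $w$
is such a point, then every element of $\Q^{[d+1]}(X\times X)$ with first
coordinate $w$ belongs to $Q_w$, since it is a limit of elements of sets
$Q_{w_i}$ with $w_i\to w$.

Let $U$ be opene; we may assume that $\diam U<\delta$. Choose a point of
continuity $w=(y,z)\in U\times U$, and choose $z'$ for $z$ as above. We have
$(z,z',\dots,z')\in\Q^{[d+2]}(X)$. Pairing the second half of this point with its
first half, we obtain
\[
\bigl((z',z),(z',z'),\dots,(z',z')\bigr)\in\Q^{[d+1]}(X\times X).
\]
The map $T\times\mathrm{id}$ commutes with $S$, so applying it in all coordinates
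preserves $\Q^{[d+1]}(X\times X)$. As $y$ is a limit of points $T^nz'$, it
follows that
\[
\bigl((y,z),(y,z'),\dots,(y,z')\bigr)\in\Q^{[d+1]}(X\times X).
\]

By the choice of $w$, this element lies in $Q_w\subset\Q^{[d+1]}(W)$, where $W$
is the orbit closure of $w$. By distality $W$ is minimal, and hence
$(w,(y,z'))\in\RP^{[d]}(W)$. Since $\rho(y,z')>\delta$, property (F1) applied in
$W$ gives $\{n\colon\rho(T^ny,T^nz)>\delta\}\in\F$.
\end{proof}

\begin{thm}\label{thm:nil}
A minimal system is pairwise $\F^*$-equicontinuous if and only if it is an
inverse limit of $(d+1)$-step nilsystems.
\end{thm}

\begin{proof}
If $X$ has order $d+1$, then $\pi_{d+1}$ is injective, and
Proposition~\ref{prop:eq} applies at every point.

Conversely, let $X$ be pairwise $\F^*$-equicontinuous. By (F3) it is pairwise
IP$^*$-equicontinuous, so it is distal by Theorem~\ref{thm:IP}(2). It follows
from the definitions that a system with a pairwise $\F^*$-equicontinuous point is
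not pairwise $\F$-sensitive. By Proposition~\ref{prop:distal}, $X$ has order
$d+1$.
\end{proof}

\subsection{Dichotomy for minimal systems}

\begin{thm}\label{thm:dichotomy}
For a minimal system $(X,T)$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is not pairwise $\F$-sensitive;
\item $X$ is almost pairwise $\F^*$-equicontinuous;
\item $\pi_{d+1}\colon X\to X_{d+1}$ is injective on some fiber of
$\pi_d\colon X\to X_d$.
\end{enumerate}
In particular, $\F_{\SG_d}$, $\F_{\Bir_d}$ and $\F_{\Poi_d}$ define the same
notion of pairwise sensitivity for minimal systems.
\end{thm}

\begin{proof}
Each of (2) and (3) provides a pairwise $\F^*$-equicontinuous point, in the
latter case by Proposition~\ref{prop:eq}. So each of them implies (1).

Assume (1). By (F3) and Theorem~\ref{thm:IP}(1), the map $X\to X_D$ is almost
one-to-one. This map is semi-open and uniformly continuous, so pairwise
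$\F$-sensitivity of $X_D$ would lift to $X$. By Proposition~\ref{prop:distal},
$X_D$ therefore has order $d+1$. Since $X_{d+1}$ is distal, the factors $X_D$ and
$X_{d+1}$ coincide. Thus $\pi=\pi_{d+1}$ is almost one-to-one.

Define an upper semicontinuous function on $X$ by
\[
\varphi(x)=\max\{\rho(a,b)\colon a,b\in\RP^{[d]}[x],\ \pi a=\pi b\}.
\]
We claim that $\inf\varphi=0$. Suppose instead that $\varphi>\delta>0$
everywhere, and let $U$ be opene. Choose $x\in U$ with $\pi^{-1}(\pi x)=\{x\}$.
Choose $a,b\in\RP^{[d]}[x]$ with $\pi a=\pi b$ and $\rho(a,b)>\delta$, and
integers $m_i$ with $T^{m_i}a\to b$. The graph $W_i$ of $T^{m_i}$ on $X_{d+1}$ is
a minimal system conjugate to $X_{d+1}$, so
\[
\bigl((\pi a,T^{m_i}\pi a),(\pi x,T^{m_i}\pi x)\bigr)\in\RP^{[d]}(W_i).
\]
Since $T^{m_i}\pi a\to\pi a$, Lemma~\ref{lem:near} gives $T^{m_i}\pi x\to\pi x$.
By the choice of $x$, this implies $T^{m_i}x\to x$.

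Fix $m=m_i$ with $T^mx\in U$ and $\rho(a,T^ma)>\delta$. The set
$V=\{v\in X\colon\rho(v,T^mv)>\delta\}$ is a neighborhood of $a$. By (F1),
\[
\{n\colon\rho(T^nx,T^nT^mx)>\delta\}=N(x,V)\in\F .
\]
Both $x$ and $T^mx$ lie in $U$, and $U$ was arbitrary. This contradicts (1) and
proves the claim.

Next we show that for every $\eps>0$ the open set $\{\varphi<\eps\}$ is dense.
Let $U$ be opene and choose $k$ with $X=\bigcup_{j=0}^kT^{-j}U$. The relations
defining $\varphi$ are invariant. So by uniform continuity there is $\eps'>0$
such that $\varphi(x)<\eps'$ implies $\varphi(T^jx)<\eps$ for $0\leq j\leq k$. By
the claim such a point $x$ exists, and one of these points $T^jx$ lies in $U$.

Hence $\{\varphi=0\}$ is residual. This gives (3), and by
Proposition~\ref{prop:eq} it also gives (2).
\end{proof}

\begin{rem}
Condition (3) holds if $\pi_d$ is almost one-to-one, and it implies that
$\pi_{d+1}$ is almost one-to-one. Neither implication can be reversed. For
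irrational $\theta$, let $Z=(\mathbb R/\bbz)^{d+1}$ and
\[
T(z_1,\dots,z_{d+1})=(z_1+\theta,z_2+z_1,\dots,z_{d+1}+z_d).
\]
This standard system is minimal of order $d+1$, and $\pi_d$ forgets the last
coordinate. It satisfies (3), although all fibers of $\pi_d$ are circles.

Now let $X$ be the minimal almost one-to-one extension of $Z$ obtained by coding
orbits according to whether the last coordinate lies in $(0,\frac12)$ or in
$(\frac12,1)$. Then $X_{d+1}=Z$, and every point of $Z$ with last coordinate $0$
has at least two preimages. So $X$ fails (3) and is pairwise $\F$-sensitive.
\end{rem}

\end{document}
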